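# The exact sensitivity of the Fréchet mean under an upper curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how far the Fréchet mean of $n$ points in a ball of radius $r$ can move when one point is replaced, in spaces of curvature at most $\kappa>0$. The result holds for every $n$ and every $r<\pi/(2\sqrt\kappa)$, and the worst case occurs on the round sphere. The value is at most $2\tan(\sqrt\kappa\,r)/(n\sqrt\kappa)$ and is asymptotic to this bound. More generally, we find the exact modulus of continuity of the mean in total variation. As an application, we determine the minimax error of releasing a spherical mean under pure differential privacy, up to absolute constants.

## 1. Introduction

### Setting

We normalize $\kappa=1$. For general $\kappa>0$, multiply the metric by $\sqrt\kappa$. We write $|xy|$ for distance.

Throughout, $0<r<\pi/2$, and $B$ is the closed ball with centre $o$ and radius $r$ in one of the following spaces:

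* a complete CAT(1) space;
* a complete Riemannian manifold $M$ with sectional curvature at most $1$ and $r<\frac12\operatorname{inj}M$.

In both cases $B$ is convex, uniquely geodesic and CAT(1). See [3, II.1.4] for the first case, and [5, IX.6] with [3, II.1A.6, II.4.9] for the second.

For a Borel probability measure $\mu$ on $B$, the function $y\mapsto\int|yz|^2\,d\mu(z)$ has a unique minimizer $\operatorname{bar}\mu$, and this minimizer lies in $B$ ([1, Theorem 2.1], [13, Theorem B]). The mean of a dataset is the mean of its empirical measure. The *sensitivity* is the supremum of the distance between the means of two datasets in $B^n$ that differ in one entry. It sets the noise level of output-perturbation privacy mechanisms.

### Previous results

Reimherr, Bharath and Soto [9, Theorem 2] bounded the sensitivity on manifolds, for $r<\pi/4$, by

$$\frac{2r(2-h)}{nh},\qquad h=2r\cot 2r. \tag{1}$$

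This exceeds $\tan(2r)/n$ and diverges at $r=\pi/4$. Later private mechanisms [7, 11] keep the same restriction on $r$. In nonpositive curvature the sharp bound $2r/n$ is already known [9, 12].

Stronger results come from Wasserstein contraction inequalities

$$|\operatorname{bar}\mu\,\operatorname{bar}\nu|\le L(r)\,W_1(\mu,\nu), \tag{2}$$

which bound the sensitivity by $2rL(r)/n$. Brunel and Serres [4] proved an empirical version for $r<\pi/4$. Schötz [10] and Boukhateb, Brunel and Stromme [2, Proposition 4.8] recently proved (2) for all $r<\pi/2$, and Schötz determined the optimal $L(r)$. To my knowledge, this gives the best previous general bound on the sensitivity.

For private release, [9, 11] give mean squared error $O(d^2/(n\varepsilon)^2)$ in dimension $d$ when $r<\pi/4$. Their implied constants depend on the manifold, and optimality is argued by comparison with the Euclidean rate.

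### New results

For $0\le\theta<\pi$, put

$$w(\theta)=\frac{\theta}{\sin\theta},\qquad \lambda(\theta)=\theta\cot\theta,\qquad w(0)=\lambda(0)=1.$$

The function

$$J(a)=\cos r\,\sin a\;w\big(\arccos(\cos r\cos a)\big)$$

is strictly increasing on $[0,r]$, and $J(0)=0$. For $t\in[0,1]$, let $a_r(t)$ be the unique solution $a\in[0,r]$ of

$$(1-t)J(a)=t(r-a). \tag{3}$$

Write $\|\mu-\nu\|_{TV}=\sup_A|\mu(A)-\nu(A)|$.

**Theorem 1 (exact modulus of continuity).** *If $\mu,\nu$ are probability measures on $B$ and $\|\mu-\nu\|_{TV}\le t\le 1$, then*

$$|\operatorname{bar}\mu\,\operatorname{bar}\nu|\le 2a_r(t).$$

*For every $r$ and $t$, equality is attained on the unit sphere $S^2$. Moreover,*

$$\frac1\pi\min\{r,t\tan r\}\le a_r(t)\le\min\{r,t\tan r\},\qquad \lim_{t\downarrow0}\frac{a_r(t)}t=\tan r. \tag{4}$$

**Theorem 2 (exact sensitivity).** *The sensitivity of the mean of $n$ points of $B$ is at most*

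$$\Delta_n(r)=\begin{cases}2a_r(1/n),&n\ne2,\\ 2\arcsin\tan(r/2),&n=2.\end{cases}$$

*Equality holds on $S^d$ for all $d\ge3$, $n\ge1$ and $r<\pi/2$. It also holds on $S^2$ if $n$ is odd or $n=2$. Furthermore,*

$$\Delta_n(r)\le\frac{2\tan r}{n},\qquad \lim_{n\to\infty}n\Delta_n(r)=2\tan r .$$

Theorem 2 is strictly stronger than the bound $2rL(r)/n$ for every $r$ and $n$, even with the optimal $L(r)$. Indeed, Section 5 shows that every constant valid in (2) satisfies

$$2rL(r)\ge\Big(\frac r{\sin r}\Big)^2\,2\tan r. \tag{5}$$

The table compares the resulting bounds on $n$ times the sensitivity.

| $r$ | Bound (1) | Via (2), with any valid $L$ | $2\tan r$ |
|---|---|---|---|
| $\pi/8$ | $1.215$ | $\ge0.872$ | $0.828$ |
| $\pi/4$ | not applicable | $\ge2.467$ | $2$ |
| $3\pi/8$ | not applicable | $\ge7.85$ | $4.828$ |

For fixed $n$, we have $\Delta_n(r)\to\pi$ as $r\uparrow\pi/2$. So no bound that decays with $n$ can hold for larger radii.

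A randomized mechanism $\mathcal A$ is *$\varepsilon$-differentially private* ($\varepsilon$-DP) if $\Pr(\mathcal A(D)\in S)\le e^\varepsilon\Pr(\mathcal A(D')\in S)$ for all measurable $S$ and all datasets $D,D'$ differing in one entry. Let $\bar x_D$ denote the mean of $D$.

**Theorem 3 (optimal private release).**

*(a) In the Riemannian setting, let $\dim M=d$ and $\operatorname{Ric}\ge-(d-1)K^2$, where $K\ge0$. Put $\eta=2\Delta_n(r)/\varepsilon$, and draw $\tilde x$ from the density on $B$ proportional to $y\mapsto e^{-|y\bar x_D|/\eta}$. This mechanism is $\varepsilon$-DP. If $(d-1)K\eta<1$, then*

$$\big(\mathbb E|\tilde x\,\bar x_D|^2\big)^{1/2}\le\frac{\sqrt{d(d+1)}\;\eta}{1-(d-1)K\eta}.$$

*(b) There is an absolute constant $c>0$ such that on $S^d$, for all $d\ge2$, $n\ge1$, $0<r<\pi/2$ and $0<\varepsilon\le d$,*

$$c\min\Big\{r,\frac{d\tan r}{n\varepsilon}\Big\}\le\inf_{\mathcal A\ \varepsilon\text{-DP}}\ \sup_{D\in B^n}\big(\mathbb E|\mathcal A(D)\,\bar x_D|^2\big)^{1/2}\le5\min\Big\{r,\frac{d\tan r}{n\varepsilon}\Big\}.$$

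The mechanism in (a) is the Laplace mechanism of [9] with the new calibration. Part (b) shows that no $\varepsilon$-DP mechanism avoids the factor $\tan r$.

**Method.** We combine four first-order conditions: at each of the two means, one toward the other mean and one toward $o$. Using the centre of the ball to compensate for the nonconvexity of squared distance goes back to the uniqueness proofs [1, 8, 13]. The new ingredients are an ellipse containing the logarithmic image of the ball (Lemma 5) and a choice of multipliers for which every estimate is tight at the extremal configuration.

## 2. Two analytic lemmas

We use the classical expansions, with $p_j=j^2\pi^2$,

$$\lambda(\theta)=1-\sum_{j\ge1}\frac{2\theta^2}{p_j-\theta^2},\qquad w(\theta)=1+\sum_{j\ge1}(-1)^{j+1}\frac{2\theta^2}{p_j-\theta^2}. \tag{6}$$

On $[0,\pi)$ they give

$$\lambda(\theta)=1-\sum_{i\ge1}c_i\theta^{2i},\qquad w(\theta)=1+\sum_{i\ge1}(1-2^{1-2i})c_i\theta^{2i}, \tag{7}$$

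where $c_i=2\zeta(2i)/\pi^{2i}>0$. In particular $c_1=1/3$ and $c_2=1/45$.

**Lemma 4.** *Let $0<a\le r$ and $\beta=\arccos(\cos r\cos a)$. There is a number $0<\rho\le\frac23\cos r$ such that:*

*(i) for all $\theta\in[0,\pi)$,*
$$\cos r\,w(\theta)+\rho\lambda(\theta)\ge(1+\rho\cos a)\cos r\,w(\beta);$$

*(ii) the function $\Pi=w+\rho\lambda$ is nondecreasing and convex on $[0,\pi)$.*

*Proof.* For $0<\theta<\pi$ we have $w'(\theta)>0$. Define

$$\tau(\theta)=-\frac{\lambda'(\theta)}{w'(\theta)}=\frac{\theta-\sin\theta\cos\theta}{\sin\theta-\theta\cos\theta}=\frac{\int_0^\theta\frac{2\sin u}{u}\,u\sin u\,du}{\int_0^\theta u\sin u\,du}.$$

Since $2\sin u/u$ decreases, $\tau$ decreases and $\tau(\theta)\ge2\sin\theta/\theta$.

Set $\rho=\cos r/\tau(\beta)$. As $\beta<\pi/2$ and $\tau(\pi/2)=\pi/2>3/2$, we have $\rho\le\frac23\cos r$.

The left side of (i) has derivative $w'(\theta)(\cos r-\rho\tau(\theta))$, so it is minimized at $\theta=\beta$. Its value there is the right side of (i).

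For (ii), Cauchy–Schwarz gives

$$\sin\beta\tan\beta=\int_0^\beta\cos u\,du\int_0^\beta\sec^2u\,du\ge\beta^2.$$

Hence $\tau(\beta)\ge2\sqrt{\cos\beta}\ge2\cos r$, where the last step uses $a\le r$. Thus $\rho\le1/2$. By (7), all Taylor coefficients of $\Pi$ are nonnegative. ∎

**Lemma 5 (ellipse lemma).** *Let $s\in[0,r]$, $\theta\in[0,\pi)$ and $\phi\in[0,\pi]$ satisfy*

$$\cos r\le\cos s\cos\theta+\sin s\sin\theta\cos\phi. \tag{8}$$

*Then*

$$(\theta\cos\phi-s)^2+\frac{(\theta\sin\phi)^2}{G^2}\le r^2,\qquad\text{where}\quad G^2=1+\frac{\sin^2s}{(\cos s+\frac23\cos r)^2}.$$

*Proof.* The case $s=0$ is immediate, so let $s>0$. Put $A=\cos r/\cos s\in(0,1]$ and

$$f(y)=A\,w(\sqrt y)-\lambda(\sqrt y),\qquad 0\le y<\pi^2.$$

Multiplying (8) by $w(\theta)/\cos s$ turns it into

$$f(\theta^2)\le\theta\cos\phi\,\tan s. \tag{9}$$

Equality holds in (8) at $(\theta,\phi)=(r+s,0)$ and at $(r-s,\pi)$. Therefore

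$$f\big((s\pm r)^2\big)=(s\pm r)\tan s. \tag{10}$$

*Step 1: a bound on $f''/(f')^3$.* By (6), $f^{(i)}=i!\,S_{i+1}$ for $i\ge1$, where

$$S_i(y)=\sum_{j\ge1}\frac{2b_jp_j}{(p_j-y)^i},\qquad b_j=1+(-1)^{j+1}A\in[0,b_1].$$

So $f$ is strictly increasing and convex, and it tends to infinity at $\pi^2$. Since $p_j-y\ge j^2(p_1-y)$,

$$S_2\le\frac{\pi^2}6\,\frac{2b_1p_1}{(p_1-y)^2}\le2(p_1-y)S_3,\qquad S_4\le\frac{S_3}{p_1-y}.$$

Hence $f'f'''-3(f'')^2=6(S_2S_4-2S_3^2)\le0$, which says that $f''/(f')^3$ is nonincreasing.

By (7), $f'(0)=(2+A)/6$ and $f''(0)=(8+7A)/180$. Consequently

$$\frac{f''}{2(f')^3}\le\frac{3(8+7A)}{5(2+A)^3}\le\frac1{(1+\frac23A)^2}. \tag{11}$$

The last inequality holds because, for $0\le A\le1$,

$$15(2+A)^3-(8+7A)(3+2A)^2=48+21A-26A^2-13A^3>0 .$$

*Step 2: the ellipse.* For $v\ge f(0)\cot s$, define $g(v)=f^{-1}(v\tan s)-v^2$. Then

$$g''=-2-\tan^2s\;\frac{f''}{(f')^3},$$

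with the derivatives of $f$ evaluated at $f^{-1}(v\tan s)$. By (11), $-2G^2\le g''<0$. By (10), $g(s\pm r)=0$.

Put $v_0=\theta\cos\phi$. By (9), $v_0$ lies in the domain of $g$, and $g(v_0)\ge(\theta\sin\phi)^2\ge0$. Strict concavity of $g$ forces $v_0\in[s-r,s+r]$.

The function $g(v)+G^2\big((v-s)^2-r^2\big)$ is convex and vanishes at $s\pm r$, so it is nonpositive at $v_0$. Thus

$$(\theta\sin\phi)^2\le g(v_0)\le G^2\big(r^2-(v_0-s)^2\big).\qquad∎$$

## 3. Comparison geometry

We use three standard facts about Alexandrov angles in a CAT(1) space [3, I.1.14, II.1.7, II.3.6]:

* they satisfy the triangle inequality;
* in a triangle of perimeter less than $2\pi$, they are at most the spherical comparison angles;
* they satisfy the first variation formula, stated below.

For $p,x,y\in B$, set

$$[x,y]_p=|px|\cos\angle_p(x,y),$$

with value $0$ if $x=p$ or $y=p$. On a manifold, this is the component of $\log_px$ in the direction of $y$.

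If $\gamma$ is the unit-speed geodesic from $p$ to $y\ne p$, the first variation formula says that

$$[x,y]_p=\lim_{h\downarrow0}\frac{|px|^2-|\gamma(h)x|^2}{2h}.$$

The quotients are continuous in $x$ and bounded in absolute value by $2r$. By dominated convergence, $m=\operatorname{bar}\mu$ satisfies

$$\int[z,y]_m\,d\mu(z)\le0\qquad\text{for all }y\in B. \tag{12}$$

We call any $m\in B$ satisfying (12) *stationary* for $\mu$.

For $x,y\ne p$ in $B$, we have

$$\cos|xy|\le\cos|px|\cos|py|+\sin|px|\sin|py|\cos\angle_p(x,y). \tag{13}$$

If the perimeter is less than $2\pi$, this is angle comparison. Otherwise $\pi>|xy|\ge2\pi-|px|-|py|>0$. Then $\cos|xy|\le\cos(|px|+|py|)$, and (13) again follows. (This extension also appears in [2].)

Multiplying (13) by $w(|px|)$ gives

$$\sin|py|\;[x,y]_p\ge w(|px|)\cos|xy|-\lambda(|px|)\cos|py|. \tag{14}$$

This remains true if $x=p$ or $y=p$, since both sides then vanish.

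In the next two lemmas, $m,m'\in B$ and $|mm'|=2a>0$. Note that $a\le r$.

**Lemma 6.** *For every $z\in B$,*

$$\cos a\,\big([z,m']_m+[z,m]_{m'}\big)\ge\sin a\,\big(\lambda(|mz|)+\lambda(|m'z|)\big).$$

*Proof.* Write $\theta=|mz|$ and $\theta'=|m'z|$. Adding two instances of (14) gives

$$\begin{aligned}\sin2a\,\big([z,m']_m+[z,m]_{m'}\big)\ge{}&(1-\cos2a)\big(\lambda(\theta)+\lambda(\theta')\big)\\&+\big(w(\theta)-w(\theta')\big)(\cos\theta'-\cos\theta).\end{aligned}$$

The last product is nonnegative, because $w$ increases and $\cos$ decreases. Divide by $2\sin a$. ∎

**Lemma 7.** *Let $s=|mo|$ and $0\le\rho\le\frac23\cos r$. Put $P=\sin a\sin s$ and $Q=(\rho+\cos s)\cos a$. For every $x\in B$,*

$$P\big(s-[x,o]_m\big)+Q\big([o,m']_m-[x,m']_m\big)\le r(1+\rho\cos a).$$

*Proof.* Let $\theta=|mx|$, $\phi=\angle_m(x,o)$ and $\psi=\phi-\angle_m(x,m')$. If $x$ or $o$ equals $m$, assign it the direction of $m'$ when measuring angles at $m$. This changes no term of the inequality, since $P=0$ when $o=m$.

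Since $|xo|\le r$, inequality (13) gives (8). In the degenerate cases (8) is immediate.

The triangle inequality for angles gives $|\psi|\le\angle_m(o,m')$, so $[o,m']_m\le s\cos\psi$. The left side of the claim is therefore at most

$$\begin{aligned}&P(s-\theta\cos\phi)+Q\big(s\cos\psi-\theta\cos(\phi-\psi)\big)\\&\qquad=(P+Q\cos\psi)(s-\theta\cos\phi)-Q\sin\psi\cdot\theta\sin\phi .\end{aligned}$$

By Lemma 5 and Cauchy–Schwarz, this is at most $r\sqrt T$, where

$$T=(P+Q\cos\psi)^2+G^2Q^2\sin^2\psi .$$

The assumption on $\rho$ gives $(G^2-1)Q^2\le\cos^2a\sin^2s$. Hence

$$\begin{aligned}T&\le P^2+2PQ\cos\psi+Q^2+\cos^2a\sin^2s\sin^2\psi\\&=(Q+P\cos\psi)^2+\sin^2s\sin^2\psi\\&=(\rho\cos a+q)^2+\sin^2s\sin^2\psi,\end{aligned}$$

where $q=\cos a\cos s+\sin a\sin s\cos\psi$.

By Cauchy–Schwarz, $q^2\le\cos^2s+\sin^2s\cos^2\psi$. So the vector $(q,\sin s\sin\psi)$ has length at most $1$. The triangle inequality in $\mathbb R^2$ now gives $\sqrt T\le1+\rho\cos a$. ∎

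## 4. The upper bound in Theorem 1

We prove the bound for arbitrary stationary points $m$ of $\mu$ and $m'$ of $\nu$. The case $t=0$ then shows that the mean is the only stationary point in $B$, which we use in Section 5.

Write $|mm'|=2a$. We may assume $a>0$ and $t<1$. Put $k=t/(1-t)$. By (3) and the monotonicity of $J$, it suffices to prove

$$J(a)\le k(r-a). \tag{15}$$

The measure $\mu\wedge\nu$ has mass at least $1-t$. Hence there are probability measures $\sigma,\xi,\xi'$ on $B$ with

$$\mu=(1-t)\sigma+t\xi,\qquad\nu=(1-t)\sigma+t\xi'.$$

Take $\beta$, $\rho$ and $\Pi$ from Lemma 4, and put $E=1+\rho\cos a$. Define

$$s=|mo|,\qquad \Lambda=\int\lambda(|mz|)\,d\sigma(z),$$

$$X=\int[x,m']_m\,d\xi(x),\qquad Y=\int[x,o]_m\,d\xi(x).$$

Define $s',\Lambda',X'$ in the same way, exchanging $m$ with $m'$ and replacing $\xi$ by $\xi'$.

**Step 1: stationarity toward the other point.** Add (12) for $\mu$ at $m$ with $y=m'$ to (12) for $\nu$ at $m'$ with $y=m$. Apply Lemma 6 to the integral against $\sigma$. This gives

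$$(\Lambda\sin a+kX\cos a)+(\Lambda'\sin a+kX'\cos a)\le0. \tag{16}$$

**Step 2: stationarity toward the centre.** For $z\in B$, inequality (14) and Lemma 4(i) give

$$\begin{aligned}\sin s\,[z,o]_m&\ge\cos r\,w(|mz|)-\cos s\,\lambda(|mz|)\\&\ge E\cos r\,w(\beta)-(\rho+\cos s)\lambda(|mz|).\end{aligned}$$

By (12), $\int[z,o]_m\,d\sigma(z)\le-kY$. Therefore

$$(\rho+\cos s)\Lambda\ge E\cos r\,w(\beta)+kY\sin s. \tag{17}$$

**Step 3: eliminating $\xi$.** Let $P,Q$ be as in Lemma 7. Use (17), and then Lemma 7 integrated against $\xi$:

$$\begin{aligned}(\rho+\cos s)(\Lambda\sin a+kX\cos a)&\ge EJ(a)+k(PY+QX)\\&\ge E\big(J(a)-kr\big)+kPs+kQ\,[o,m']_m .\end{aligned}$$

Divide by $\rho+\cos s$ and add the corresponding inequality at $m'$. By (16),

$$0\ge\sum_{u=s,s'}\frac{E(J(a)-kr)+k\sin a\cdot u\sin u}{\rho+\cos u}+k\cos a\,\big([o,m']_m+[o,m]_{m'}\big).$$

The sum has two terms even if $s=s'$. Apply Lemma 6 with $z=o$ to the last term, and use the identity

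$$u\sin u+(\rho+\cos u)\lambda(u)=\Pi(u).$$

We obtain

$$0\ge\sum_{u=s,s'}\frac{E(J(a)-kr)+k\sin a\;\Pi(u)}{\rho+\cos u}. \tag{18}$$

**Step 4: eliminating $s$ and $s'$.** Both $\Pi(u)$ and the positive weight $1/(\rho+\cos u)$ are nondecreasing on $[0,r]$. So the weighted average of $\Pi(s)$ and $\Pi(s')$ in (18) is at least their ordinary average. By Lemma 4(ii) and $s+s'\ge2a$,

$$\frac{\Pi(s)+\Pi(s')}2\ge\Pi\Big(\frac{s+s'}2\Big)\ge\Pi(a)=\frac{aE}{\sin a}.$$

Dividing (18) by the sum of the weights gives $0\ge E\big(J(a)-kr+ka\big)$. This is (15). ∎

## 5. Sharpness and the proof of Theorem 2

Let $B\subset S^d\subset\mathbb R^{d+1}$, with $d\ge2$. For a unit vector $u\perp o$, put $\gamma_u(y)=\cos y\;o+\sin y\;u$.

**Lemma 8.** *Let $\sigma$ be the law of $\cos r\;o+\sin r\;e$, where $e$ is a random unit vector orthogonal to $o$ and $u$, with $\mathbb Ee=0$. Let $0<t\le1$ and $0\le y\le a_r(t)$, and put $\ell=y+\frac{1-t}tJ(y)$. Then $0\le\ell\le r$, with $\ell=r$ when $y=a_r(t)$, and*

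$$\operatorname{bar}\big((1-t)\sigma+t\delta_{\gamma_u(\ell)}\big)=\gamma_u(y).$$

*Proof.* The statements about $\ell$ follow from (3).

Let $m=\gamma_u(y)$. Every $z$ in the support of $\sigma$ is at distance $\theta=\arccos(\cos r\cos y)$ from $m$, and $\log_mz=w(\theta)(z-\cos\theta\;m)$. Therefore

$$\int\log_mz\,d\sigma(z)=w(\theta)\cos r\,(o-\cos y\;m)=-J(y)\,\gamma_u'(y).$$

Also $\log_m\gamma_u(\ell)=(\ell-y)\gamma_u'(y)$. With weights $1-t$ and $t$, these two vectors cancel. So $m$ is stationary, and by Section 4 it is the mean. ∎

**Equality in Theorem 1.** The case $t=0$ is trivial. For $t>0$, work on $S^2$ and let $e$ be uniform on the two unit vectors orthogonal to $o$ and $u$. The measures

$$\mu_\pm=(1-t)\sigma+t\delta_{\gamma_{\pm u}(r)} \tag{19}$$

are at total variation distance $t$. By Lemma 8 their means are $\gamma_{\pm u}(a_r(t))$, which are $2a_r(t)$ apart.

**Proof of (4).** As $t\downarrow0$, we have $a_r(t)\to0$. Also $J(a)/a\to r\cot r$ as $a\downarrow0$. So (3) gives $a_r(t)/t\to\tan r$.

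Divide the linear interpolation from $\mu_-$ to $\mu_+$ into $N$ equal steps, and apply Section 4 to each step. This gives $a_r(t)\le Na_r(t/N)$. Letting $N\to\infty$ yields $a_r(t)\le t\tan r$.

For the lower bound, we may assume $a=a_r(t)\le r/2$. Then (3) gives $tr/2\le J(a)\le\frac\pi2a\cos r$. Hence $a\ge tr/(\pi\cos r)\ge(t\tan r)/\pi$. This completes the proof of Theorem 1. ∎

**Proof of Theorem 2 for $n\ne2$.** The upper bound is Theorem 1 with $t=1/n$. Equality for $n=1$ is clear.

For $n\ge3$ and $d\ge3$, let $e$ be uniform on $n-1$ equally spaced points of a great circle orthogonal to $o$ and $u$. With $t=1/n$, the measures (19) are the empirical measures of two datasets differing in one entry. By Lemma 8 their means are $2a_r(1/n)$ apart.

On $S^2$ with $n$ odd, use $(n-1)/2$ copies of each of the two possible values of $e$.

**Proof of Theorem 2 for $n=2$.** Let $z$ be the common data point, and let $p$ be the midpoint of $z$ and $o$. It suffices to show that, for every $x\in B$, the midpoint $m$ of $z$ and $x$ satisfies $|mp|\le\arcsin\tan(r/2)$.

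The triangle $zox$ has perimeter at most $4r<2\pi$. By the CAT(1) inequality, we may therefore work on $S^2$. Choose coordinates with

$$z=(\cos b,\sin b,0),\qquad o=(\cos b,-\sin b,0),\qquad p=(1,0,0),$$

where $0\le b\le r/2$. Write $m=(m_0,m_1,m_2)$. Then $m_0>0$, because $\langle z+x,z+o\rangle>0$.

From $x=2\langle z,m\rangle m-z$ we get

$$\cos r\le\langle x,o\rangle=1-2m_1^2-2m_2^2\cos^2b .$$

Hence

$$\sin^2|mp|=m_1^2+m_2^2\le\frac{\sin^2(r/2)}{\cos^2b}\le\tan^2(r/2),$$

as required.

For equality, take $b=r/2$, $m_0>0$, $m_1=0$ and $m_2=\pm\tan(r/2)$. Both resulting points $x$ lie in $B$, and the two midpoints are $2\arcsin\tan(r/2)$ apart.

Since this value is attained, Theorem 1 gives $\Delta_2(r)\le2a_r(1/2)$. The remaining assertions of Theorem 2 now follow from (4). ∎

**Remark.** On the particular space $S^2$ with even $n\ge4$, we do not claim equality. There, (19) with $t=2/n$ shows that two replacements can move the mean by $2a_r(2/n)$. So the sensitivity lies between $a_r(2/n)$ and $2a_r(1/n)$, and both are asymptotic to $2\tan r/n$.

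**Proof of (5).** On $S^2$, take $z\in\partial B$ and distinct $x,y\in B$ at the same distance $\theta\in(0,2r)$ from $z$. The measures $(1-t)\delta_z+t\delta_x$ and $(1-t)\delta_z+t\delta_y$ are at $W_1$ distance $t|xy|$. Their means lie at distance $t\theta$ from $z$, on the geodesics to $x$ and $y$.

Letting $y\to x$ in (2) gives $L(r)\ge\sin(t\theta)/(t\sin\theta)$. Letting $t\downarrow0$ and $\theta\uparrow2r$ gives $L(r)\ge2r/\sin2r$, which is (5). ∎

## 6. Proof of Theorem 3

**(a)** Privacy follows as in [9, Theorem 1]. By Theorem 2 and the triangle inequality, replacing one entry changes the unnormalized density by a factor of at most $e^{\varepsilon/2}$ in either direction. The same then holds for its integral over $B$.

For the error bound, use polar coordinates $(y,u)$ about $\bar x_D$. Since $B$ is convex and $2r<\operatorname{inj}M$, it has the form $\{0\le y\le R(u)\}$ in these coordinates. Let $V(y,u)$ be the polar volume density. Conditionally on $u$, the distance $y$ has density proportional to

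$$\mathbf 1_{\{y\le R(u)\}}\,e^{-y/\eta}\,V(y,u).$$

Let $\operatorname{sn}(y)=\sinh(Ky)/K$, or $\operatorname{sn}(y)=y$ if $K=0$. Bishop's comparison theorem [5, III.4] says that $V(y,u)/\operatorname{sn}(y)^{d-1}$ is nonincreasing in $y$. The function

$$\frac{\operatorname{sn}(y)}{ye^{Ky}}=\int_0^1e^{-2Kyv}\,dv$$

is also nonincreasing.

The conditional density is therefore a nonincreasing function times the Gamma density with shape $d$ and rate $1/\eta-(d-1)K$. A nonincreasing function and $y^2$ have nonpositive covariance. So the conditional second moment is at most the Gamma second moment,

$$\frac{d(d+1)}{\big(1/\eta-(d-1)K\big)^2}.$$

Averaging over $u$ proves (a).

**(b), upper bound.** Apply (a) with $K=0$ and $\Delta_n(r)\le2\tan r/n$. The error never exceeds $2r$, and $4\sqrt{d(d+1)}\le5d$ for $d\ge2$.

**(b), lower bound.** We apply the volume argument of Hardt and Talwar [6] to the configurations of Lemma 8.

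If $n\le d/\varepsilon$, put $j=n$. Otherwise let $j$ be the least integer with $j\ge d/\varepsilon$ and $j\equiv n\pmod2$. In both cases $1\le j\le n$, the number $n-j$ is even, and

$$j\varepsilon\le d+2\varepsilon\le6(d-1).$$

By (4),

$$R:=\sin a_r(j/n)\ge\frac2{\pi^2}\min\Big\{r,\frac{d\tan r}{n\varepsilon}\Big\}.$$

Fix a unit vector $e\perp o$, and let $H=\{o,e\}^\perp\cong\mathbb R^{d-1}$. Place $(n-j)/2$ data points at each of $\cos r\;o\pm\sin r\;e$. Let $v\in H$ with $\|v\|\le R$. By Lemma 8 with $t=j/n$, the other $j$ points can be placed in $B$ so that the mean projects orthogonally onto $H$ at $v$. Call this dataset $D_v$. Any two of these datasets differ in at most $j$ entries.

Let $\mathcal A$ be $\varepsilon$-DP with worst-case root mean squared error $\mathcal E$. Let $Z_v$ be the projection of $\mathcal A(D_v)$ onto $H$. The projection is 1-Lipschitz, so Markov's inequality gives

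$$\Pr\big(\|Z_v-v\|\le\sqrt2\,\mathcal E\big)\ge\tfrac12.$$

Applying the privacy inequality $j$ times gives

$$\Pr\big(\|Z_0-v\|\le\sqrt2\,\mathcal E\big)\ge\tfrac12e^{-j\varepsilon}.$$

Integrate over $\{v\in H:\|v\|\le R\}$. Fubini's theorem yields

$$(\sqrt2\,\mathcal E)^{d-1}\ge\tfrac12e^{-j\varepsilon}R^{d-1}.$$

Hence $\mathcal E\ge e^{-6}R/(2\sqrt2)$. This proves (b) with $c=e^{-6}/(\sqrt2\,\pi^2)$. ∎

## References

1. B. Afsari, Riemannian $L^p$ center of mass: existence, uniqueness, and convexity, *Proc. Amer. Math. Soc.* 139 (2011).
2. Y. Boukhateb, V.-E. Brunel, A. J. Stromme, Geometry and barycenters in large CAT(κ) spaces, arXiv:2610.17909.
3. M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
4. V.-E. Brunel, J. Serres, Finite sample bounds for barycenter estimation in geodesic spaces, arXiv:2502.14069.
5. I. Chavel, *Riemannian Geometry: A Modern Introduction*, 2nd ed., Cambridge University Press, 2006.
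6. M. Hardt, K. Talwar, On the geometry of differential privacy, STOC 2010, arXiv:0907.3754.
7. Y. Jiang, X. Chang, Y. Liu, L. Ding, L. Kong, B. Jiang, Gaussian differential privacy on Riemannian manifolds, arXiv:2311.10101.
8. W. S. Kendall, Probability, convexity, and harmonic maps with small image I, *Proc. London Math. Soc.* 61 (1990).
9. M. Reimherr, K. Bharath, C. Soto, Differential privacy over Riemannian manifolds, NeurIPS 2021, arXiv:2111.02516.
10. C. Schötz, Weighted power Fréchet means in metric spaces with curvature bounded above, arXiv:2610.00501.
11. C. Soto, K. Bharath, M. Reimherr, A. Slavkovic, Shape and structure preserving differential privacy, arXiv:2209.12667.
12. K.-T. Sturm, Probability measures on metric spaces of nonpositive curvature, *Contemp. Math.* 338 (2003).
13. T. Yokota, Convex functions and barycenter on CAT(1)-spaces of small radii, *J. Math. Soc. Japan* 68 (2016).
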